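# Traffic Flows with Passing: Cluster Sizes beyond the Boltzmann Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the clustering-and-passing traffic model of Ben-Naim and Krapivsky without assuming molecular chaos. Let $R\gg1$ be the collision number, and let the intrinsic velocity distribution behave as $v^\mu$ at small $v$. Kinetic theory predicts an average cluster size $\langle m\rangle\sim R^{1/2}$ when $\mu>0$. We prove that the size exponent is instead $\alpha=(\mu+1)/(\mu+2)$ for every $\mu>-1$, and we find the leading correction. For $\mu>0$,
$$\langle m\rangle=R^{\alpha}\exp\left[-(1+o(1))\frac{(\ln\ln R)^2}{2\ln(1+1/\mu)}\right].$$
The flux exponent of kinetic theory is confirmed. The results hold in the steady state on a ring of length $LR^\alpha$ and on the infinite road at time $TR$, for arbitrarily large fixed $L$ and $T$. The size exponent persists when $L$ or $T$ grows slowly with $R$.

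## I. Introduction

Slow vehicles organize one-lane traffic into clusters. When passing is forbidden, this process is governed by extreme statistics and can be solved exactly [1,2]. If the intrinsic velocity distribution behaves as $P_0(v)\sim v^\mu$ near the minimal velocity $v=0$, the average cluster size grows as $t^\alpha$, with
$$\alpha=\frac{\mu+1}{\mu+2}.\tag{1}$$

Ben-Naim and Krapivsky [3] added passing to this picture. Point cars are placed at random with unit density and are given independent intrinsic velocities in $[0,1]$. A cluster travels at the intrinsic velocity of its slowest car, the *leader*, and merges with any slower cluster that it reaches. A single car counts as a cluster. Every other car in a cluster, a *follower*, escapes independently at rate $R^{-1}$ and drives off at its own intrinsic velocity.

Neglecting spatial correlations, they described the cluster velocity distribution by the Boltzmann equation
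$$\partial_tP(v,t)=R^{-1}[P_0(v)-P(v,t)]-P(v,t)\int_0^v dv'\,(v-v')P(v',t).\tag{2}$$
For $R\gg1$, its stationary solution gives the flux $J\sim R^{-1/(\mu+2)}$ and the average cluster size
$$\langle m\rangle\sim\begin{cases}R^{\alpha}&\mu<0,\\ (R/\ln R)^{1/2}&\mu=0,\\ R^{1/2}&\mu>0.\end{cases}\tag{3}$$

Later studies treated velocity-dependent passing [4], a Maxwell collision kernel [5], and passing by the first follower only [6]. Their analytical results also rest on mean-field closures. Two-velocity flows reduce to queueing networks [7], and a different model, with a fixed overtaking delay, was studied in Ref. [8]. Correlations are known to change exponents in other ballistic processes [9]. The review [10] names the validity of Eq. (2) as the main open problem and asks whether correlations alter Eq. (3). We show that they do.

A heuristic argument explains why. Most cars sit in heavy clusters whose size and spacing are both of order $\ell=R^\alpha$. Such a cluster releases one car per time $R/\ell$. An escaping car is usually stopped by a car released just before it. Its free flight therefore lasts a time of order $R/\ell$, whereas molecular chaos would give $1/c$, with $c=1/\langle m\rangle$ the cluster concentration. Multiplying $R/\ell$ by the escape rate per unit length, $R^{-1}$, gives $c\sim1/\ell$. However, the released cars gather followers and release them in turn, and this cascade must be controlled.

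Our main result is that $\langle m\rangle=R^\alpha/N$, where, as $R\to\infty$,
$$\begin{cases}N\asymp1&\mu<0,\\[2pt] N=(\ln\ln R)^{1+o(1)}&\mu=0,\\[2pt] \ln N\simeq\dfrac{(\ln\ln R)^2}{2\ln(1+1/\mu)}&\mu>0.\end{cases}\tag{4}$$
Here $\asymp$ denotes equality up to bounded factors. We prove Eq. (4) for the microscopic dynamics in two geometries: the steady state on a ring of length $L\ell$, and the infinite road at time $TR$. The limit of infinite length and time at fixed $R$ is not covered.

Section II states the result precisely and derives a recursive inequality for the cluster density. Section III obtains matching upper and lower bounds, and the flux. Section IV treats the marginal case $\mu=0$ and the linear distribution, and Sec. V describes what remains open.

## II. Theory

### A. Setting

We assume that, for some $\mu>-1$ and $K\ge1$, one has $P_0(v)\le Kv^\mu$ on $[0,1]$ and $P_0(v)\ge v^\mu/K$ for $v\le1/K$. Throughout, $R$ is large.

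We measure time in units of $R$, length in units of $\ell$, and velocity in units of $v^*=R^{-1/(\mu+2)}$. The cars then form a Poisson process with intensity $\rho(v)\,dv\,dx$, where $\rho(v)=\ell v^*P_0(v^*v)$ and $0<v<V\equiv1/v^*$. This intensity obeys
$$\rho(v)\le Kv^\mu,\qquad \rho(v)\ge v^\mu/K\quad\text{for }v\le V/K.\tag{5}$$
The letter $C$ denotes positive constants that may change from line to line. Unless the geometry is declared fixed, they depend only on $\mu$ and $K$. With $B=2K$, Eq. (5) gives
$$\int_u^z\rho(v)\,dv\ge z^{\mu+1}/C\qquad\text{for }Bu\le z\le V.\tag{6}$$

Each car carries a Poisson clock of unit rate. A follower escapes when its clock ticks, and the tick of a leader has no effect. An escaping car is placed just ahead of its cluster, whose leader we call its *parent*. For every $u$, the cars with intrinsic velocities below $u$ evolve independently of the faster ones. We disregard coincidences of probability zero.

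*The line.* All cars are free at time zero, and we observe the system at a time $T\ge1$. The dynamics is well defined, because initial gaps longer than $VT$ cut the system into finite noninteracting blocks.

*The ring.* The circumference is $L\ge1$. We condition on the two smallest velocities and assume $0<v_1<v_2\le1$, which holds with probability tending to one as $L\to\infty$. The other cars form a Poisson process on $v>v_2$. Put
$$\tau=L/(v_2-v_1),\qquad T=e^\tau .$$
Outside the cluster of the slowest car, every car moves with velocity at least $v_2$. A car whose clock has been silent for longer than $\tau$ is therefore in that cluster, whatever its earlier history. Running the clocks from time $-\infty$ now determines all trajectories relative to the slowest car, one at a time in order of velocity. This coupling from the past [11] constructs the unique steady state.

Let $N(W,t)$ be the expected number per unit length of clusters slower than $W$. Write $N(W)$ for its value at time $T$ on the line, or in the steady state on the ring. In the original units, $c=N(V)/\ell$, and we define $\langle m\rangle=1/c$ as in Ref. [3].

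We prove two statements, for all sufficiently large $W\le V$. First, *uniformly in the geometry,*
$$\frac1{CT}\le N(W)\le C\,T^{3\mu+4}\,e^{C(\ln\ln W)^2}.\tag{7}$$
Second, *for fixed $T$ on the line, or fixed $L,v_1,v_2$ on the ring,*
$$\begin{cases}N(W)\asymp1&\mu<0,\\[2pt] C^{-1}\ln\ln W\le N(W)\le C\ln\ln W\,(\ln\ln\ln W)^4&\mu=0,\\[2pt] \ln N(W)=\dfrac{(\ln\ln W)^2}{2\ln q}+O(\ln\ln W\,\ln\ln\ln W)&\mu>0,\end{cases}\tag{8}$$
where $q=1+1/\mu$. Setting $W=V$ gives Eq. (4).

We repeatedly use the Mecke formula [12]. For a Poisson process $\eta$ with intensity $\lambda$ and any $f\ge0$, the expected sum of $f(x_1,\dots,x_k;\eta)$ over $k$-tuples of distinct points equals
$$\int\mathbb E f(x_1,\dots,x_k;\eta\cup\{x_1,\dots,x_k\})\,\lambda(dx_1)\cdots\lambda(dx_k).$$

### B. A conservation law

Fix a final time $t$. The *target* of a leader at position $X$ with velocity $v$ at time $s\le t$ is $X+v(t-s)$. Targets are constant during free flight. A collision removes the larger of two targets, and an escape creates a target larger than the parent's.

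Consequently, the smallest target among the leaders at or ahead of a given car is constant between that car's escapes, and it can only increase at them. At time $t$ it equals the car's position. Hence, if car $i$ is a leader at $x$ just after time $s$ and does not escape during $(s,t)$, then
$$X_i(t)=\min\Big\{x+v_i(t-s),\ \min_{j:\,X_j(s)>x}\big[X_j(s)+v_j(t-s)\big]\Big\}.\tag{9}$$
Followers may be included in the minimum, since their terms exceed those of their leaders. The car is still free at time $t$ exactly when its own term is the smallest.

We need four consequences.

*Ancestors.* A parent remains a leader for as long as the escaped car remains free. Indeed, a target small enough to stop the parent by some time also stops the escaped car by that time. Thus the parent, grandparent, and further ancestors of a leader, defined through last escapes, are all leaders.

*Records.* Suppose that car $A$ remains a leader until time $t$. The smallest target strictly ahead of $A$ changes only at escapes from $A$. It is then replaced by the minimum of its old value and the new target. A car escaping from $A$ for the last time ends at the updated value of this running minimum. It stays free only if it sets a record.

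*Cars that are never stopped.* On the line, Eq. (9) with $s=0$ shows that the same cars avoid all collisions as in the model without passing. Their density is [2]
$$\int dv\,\rho(v)\exp\Big[-t\int_0^v dw\,(v-w)\rho(w)\Big]\le Ct^{-\alpha}.\tag{10}$$
At $t=T$, the velocities $v\le T^{-1/(\mu+2)}$ contribute at least $T^{-\alpha}/C$ to this integral. On the ring, the slowest car alone gives $N\ge1/L\ge1/T$. This proves the lower bound in Eq. (7).

*Long flights.* For $v\ge3$, set
$$D(v)=C_0T\ln v,\tag{11}$$
with $C_0$ a large constant. The probability that a $v$-car is free at a given time, and has covered more than $D(v)$ in its current flight, is at most $v^{-\mu-2}$. Such leaders therefore have total density at most $C$.

On the ring this is immediate, since no flight exceeds $Lv/(v-v_1)\le2L\le D(v)$. On the line, a flight longer than $D$ that ends at $X$ at time $t\le T$ requires that no car slower than 1 started in $(X-D,X-T)$. The point $X$ lies within $vT$ of the car's starting point. A union bound over unit intervals bounds the probability by $(1+vT)e^{-(D-T-1)/C}$. Since $T\ln v\ge\ln(vT)$, this is at most $v^{-\mu-2}$ for large $C_0$.

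### C. Probes

The main difficulty is that the velocities of the cars in a cluster are correlated with its history. We now identify a large family of cars for which this dependence is exactly absent.

The *mark* $\xi$ of a car consists of its clock and, on the line, its initial position. Fix $u\ge1$. The cars faster than $u$ form a Poisson process with product intensity $\rho(v)\,dv\,\pi(d\xi)$, independent of the slower cars. On the ring, $\pi$ is $L$ times the law of a clock.

The *probe* with mark $\xi$ is a fictitious car of intrinsic velocity $u$ that drives among the cars slower than $u$. Let $p(u,t)$ be the probability that it is a leader at time $t$. By the Mecke formula,
$$\partial_uN(u,t)=\rho(u)\,p(u,t).\tag{12}$$

Divide the history of a clock into *epochs*. On the line there is one epoch, beginning at time zero. On the ring, an epoch begins with each tick that ends a silence longer than $\tau$. Call a tick *safe* if the probe is a follower just before it and just before every earlier tick of the same epoch. Safety depends only on the mark and on the cars slower than $u$.

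*Just before a safe tick, a car with any intrinsic velocity $v\ge u$ is in the same cluster as the probe with its mark.*

To prove this, note that the two leave the same point at the beginning of the epoch. Suppose that they leave $x$ together, and that the next tick, a time $\Delta$ later, is safe. The probe is then a follower, so its minimum in Eq. (9) is attained by a car slower than $u$ and is at most $x+u\Delta$. For the real car, Eq. (9) contains the same slow terms, and all its other terms are at least $x+u\Delta$. The two minima agree, and induction over the ticks proves the claim.

Let $h(u,s)$ be the mean rate of unsafe ticks at time $s$. Whether the probe is free just before a tick depends only on the slower cars and on the earlier part of its clock. Hence
$$h(u,s)\le\begin{cases}p(u,s)+\int_0^s p(u,r)\,dr&\text{on the line},\\[2pt] T\,p(u,s)&\text{on the ring}.\end{cases}\tag{13}$$
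On the ring we used stationarity and the fact that the mean number of ticks from a given one to the end of its epoch is $\sum_{n\ge0}(1-e^{-\tau})^n=T$.

### D. A recursion for the cluster density

Let $\mu\ge0$ and $3\le W\le V$. Put $D=D(W)$ and $S=W^\mu\ln W$, so that $\int_1^W\rho(v)\,dv/v\le KS$. Set $\omega(t)=\max(1,t^{-\alpha})$ on the line and $\omega=1$ on the ring. The *age* of an event at time $s$ is $t-s$.

Consider the leaders at time $t$ with velocities between $(B+1)u$ and $W$. Those whose clocks have never ticked, and those on flights longer than $D$, have density at most $C\omega(t)$. Each remaining leader has been free since its last tick, whose age is $a\le D/v$. There are three cases.

(i) The age satisfies $a\le2/(Sv)$. These cars have density at most $\int_1^W 2\rho(v)\,dv/(Sv)\le2K$.

(ii) The last tick is unsafe. These cars have density at most $\int_1^Wdv\,\rho(v)\int_{t-D/v}^t ds\,h(u,s)$, with $h=0$ at negative times on the line.

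(iii) The last tick is safe and $a>2/(Sv)$. The parent $A$ is then a leader at time $t$, with velocity $w<u$. The distance of the car from $A$ is $y=(v-w)a$, and it lies in $[1/S,D]$.

To count case (iii), condition on the cars slower than $u$ and fix $A$. Consider the marks whose last tick is safe and finds the probe in the cluster of $A$, during the current flight of $A$. Let $\nu(da)$ be their $\pi$-measure, resolved by the age of that tick. This measure has no atoms. By Sec. II C, all cars faster than $u$ with these marks do escape from $A$. Their pairs $(a,v)$ form a Poisson process with intensity $\nu(da)\rho(v)\,dv$.

For fixed $y$, define $\sigma_y(da)=(y/a)^{\mu+1}\nu(da)$ on $0<a\le y/(Bu)$. A car of type (iii) lies in this range and has $v\le2y/a$. Its intensity in the variables $(a,y)$ is thus at most $C\sigma_y(da)\,dy/y$.

By the record property, this car is stopped if there is a point $(a',v')$ with $a<a'\le y/(Bu)$ and $u<v'<y/a'$. By Eq. (6), the expected number of such points is at least $\sigma_y(a,\infty)/C$. The expected number of leaders of type (iii) with parent $A$ is therefore at most
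$$C\int_{1/S}^D\frac{dy}y\int\sigma_y(da)\,e^{-\sigma_y(a,\infty)/C}\le C\ln(DS).\tag{14}$$
The inner integrand is a total differential. The unknown measure $\nu$, which contains all the correlations with slower cars, has dropped out.

We sum Eq. (14) over parents, using translation invariance on the line, and add the other contributions:
$$N(W,t)\le C\omega(t)+C\ln(DS)\,N\big((B+1)u,t\big)+\int_1^Wdv\,\rho(v)\int_{t-D/v}^tds\,h(u,s).\tag{15}$$

To close this inequality, define
$$M(W)=1+\sup_t\frac{N(W,t)}{\omega(t)},$$
with the supremum over $0<t\le T$ on the line. Average Eq. (15) over $U\le u\le BU$ with weight $\rho(u)$. By Eqs. (6) and (12), the average of $p(u,s)$ is at most $CU^{-\mu-1}M(BU)\,\omega(s)$.

Since $\alpha<1$, we have $\int_0^T\omega\le CT$ and $\int_{\max(0,t-b)}^t\omega\le Cb\,\omega(t)$ for all $b>0$. Equation (13) then bounds the average of the last term in Eq. (15) by
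$$C\,TDS\,U^{-\mu-1}M(BU)\,\omega(t).$$
Choose $U^{\mu+1}=TDS$ and put $W'=B(B+1)U$. Whenever $W'\le W$, we obtain
$$M(W)\le C\ln(DS)\,M(W'),\qquad W'=C_1\big(T^2W^\mu\ln^2W\big)^{1/(\mu+1)},\tag{16}$$
where $C_1$ depends only on $\mu$ and $K$.

In summary, raising the velocity cutoff from about $W^{\mu/(\mu+1)}$ to $W$ multiplies the bound on the cluster density by only a logarithm. No closure approximation has been made.

## III. Large collision numbers

### A. Upper bounds

For $\mu<0$ the recursion is unnecessary. A leader with $v\ge3$ has never ticked, is on a long flight, or has ticked within the last $D(v)/v$ units of time. Hence
$$N(W)\le C+CT\int_3^\infty v^{\mu-1}\ln v\,dv\le CT .$$
This completes Eqs. (7) and (8) for $\mu<0$.

Now let $\mu\ge0$. If $W\ge C_2T^3$ with $C_2$ large, then $W'\le W^{(\mu+3/4)/(\mu+1)}$ and $\ln(DS)\le C\ln W$. After $O(\ln\ln W)$ iterations of Eq. (16), the argument falls below $C_2T^3$. There we count all cars and get $M\le CT^{3\mu+3}$. Each iteration costs a factor of at most $C\ln W$, which proves Eq. (7).

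For $\mu>0$ and fixed geometry, let $x_j$ be the logarithm of the $j$th iterate of $W$. Equation (16) gives $x_{j+1}=x_j/q+O(\ln x_j)$. The $x_j$ decrease at least geometrically until the iteration stops, so $\sum_j(\ln x_j)/x_j$ is bounded. Thus $\ln x_j=\ln\ln W-j\ln q+O(1)$, and the number of steps is $\ln\ln W/\ln q+O(1)$. Summing over the steps,
$$\ln N(W)\le C+\sum_j(\ln x_j+C)=\frac{(\ln\ln W)^2}{2\ln q}+O(\ln\ln W).$$
A squared logarithm arises from geometric iteration in the same way in Mahler's partition problem [13].

### B. The cascade

We now prove the matching lower bound for $\mu>0$ by constructing chains of descendants of one slow car, the *root*. The geometry is fixed, and constants may depend on it. Ages are measured back from the observation time, and the *window* consists of the ages below $a_0=1/2$.

**The root.** We first find an event of probability at least $1/C$, determined by slow cars only, on which the following properties hold for some constants $g,d_0>0$.

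- (a) The root is always a leader. Every car that can reach it is faster by at least $g$. At age $a_0$, every target ahead of the root exceeds its own by at least $d_0$.
- (b) There is a set of marks, defined by the history before the window and of $\pi$-measure at least $1/C$, for which any car faster than 2 is in the root's cluster at age $a_0$.
- (c) The marks that can reach the root and have $j\ge1$ ticks at ages in $dr_1,\dots,dr_j$ have $\pi$-measure at most $Cj\,dr_1\cdots dr_j$.

On the ring, the root is the slowest car, and we require that the second slowest does not tick in the window. Take $g=v_2-v_1$ and $d_0=g/2$. For (b), take the clocks that are silent for longer than $\tau$ just before the window. Property (c) holds because $\pi$ has total mass $L$.

On the line we use *barriers*. These are cars slower than 1, chosen successively, each being the first that starts more than $T$ beyond the previous one. They never meet before time $T$, so an escape passes at most one of them. Their initial spacings are $T$ plus independent exponential variables.

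Require that exactly one car slower than 2 starts in $[-3T,3T]$, and that it starts in $[0,1]$ with velocity below 1. This car is the root. Require also that, for every $n$, the $n$th barrier behind $-3T$ starts within $Cn$ of the origin. By independence and the law of large numbers, this event has probability at least $1/C$.

No other car slower than 2 can then meet the root. The initial targets ahead of the root exceed its own by at least 1. The targets of cars that escape from it before the window exceed its own by at least $1/2$. So (a) holds with $g=1$ and $d_0=1/2$.

For (b), take the marks that start at most $1/2$ behind the root and do not tick before the window, and apply Eq. (9). For (c), a car with $n$ ticks in all must start within $C(n+1)$ of the origin. Given $j$ specified ticks, the mean of $n$ is $j+T$.

**Chains.** From now on we measure velocities relative to the root, which is car 0, with $w_0=0$. Let $k$ be large. For $1\le j\le k$, consider ages $a_j=e^{-b_j}$ with
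$$3q^j(k+2j)\le b_j\le3q^j(k+2j+1),\tag{17}$$
and velocities
$$\bar w_j\le w_j\le2\bar w_j,\qquad \bar w_j=k^{-1}\Pi_j^{-1/(\mu+1)},\qquad \Pi_j=a_1\cdots a_j,\tag{18}$$
with $\Pi_0=1$.

A *chain* consists of cars $1,\dots,k$ with these velocities and with marks as in (b). Car $j$ must have exactly $j$ ticks in the window: one at an age in $[a_i/k,a_i)$ for each $i<j$, and the last at age $a_j$.

Put $d_j=(w_j-w_{j-1})a_j$. For large $k$,
$$w_1>2,\qquad w_{j+1}\ge4kw_j,\qquad a_{j+1}\le\frac{a_j}{2k},\qquad d_j\le\frac{d_{j-1}}2.\tag{19}$$
The first three inequalities follow from $b_1\ge3k$ and $b_{j+1}\ge qb_j$. For the last, $d_1\to0$ as $k\to\infty$. For $j\ge2$, Eq. (17) gives $d_j/d_{j-1}\le4e^{b_{j-1}-b_j/q}\le4e^{-3}<1/2$.

Call a car outside the chain a *spoiler* at level $j$ if it can reach the root, has ticks at ages $r_1>\dots>r_j$, and satisfies
$$r_i\le a_i\ \ (i<j),\qquad \frac{a_j}k\le r_j\le a_{j-1},\qquad v\le w_{j-1}+\frac{3d_j}{r_j}.\tag{20}$$

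*If there are no spoilers, car $k$ is a leader at the observation time, and its ancestors are cars $k-1,\dots,0$.*

We prove the following three assertions by induction on $j$.

1. Car $j$ is a leader from age $a_j$ on.
2. At age $a_j$, every target ahead of car $j$ exceeds its own by at least $d_j$.
3. Each later chain car is in the cluster of car $j$ just before its own $(j+1)$th tick in the window.

For $j=0$ these are properties (a) and (b). Assume them up to $j-1$. Car $j$ then escapes from car $j-1$ at age $a_j$, and the later chain cars do so at ages in $[a_j/k,a_j)$.

Every car other than $j$ that escapes from car $j-1$ at an age $r\in[a_j/k,a_{j-1}]$ satisfies
$$(v-w_{j-1})\,r\ge3d_j.\tag{21}$$
For chain cars this follows from Eq. (19). Any other car can have joined car $i$, for $1\le i<j$, only after escaping from car $i-1$ at an age below $a_i$. It therefore has the ticks listed in Eq. (20), and violating Eq. (21) would make it a spoiler.

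When car $j$ escapes, the running minimum exceeds the target of car $j-1$ by at least $\min(d_{j-1},3d_j)\ge2d_j$. The target of car $j$ exceeds that of car $j-1$ by $d_j$. This proves assertions 1 and 2.

For assertion 3, take age $a_{j+1}$ as the final time. Car $j$ is free, so it sets a record, at a distance less than $d_j$ from car $j-1$. The cars escaping at ages $r\in[a_j/k,a_j)$ have targets at distances of at least $3d_j(1-a_{j+1}/r)\ge3d_j/2$. They do not lower the record. Hence all later chain cars have joined car $j$ by age $a_{j+1}$, and the induction is complete.

**Counting.** By (a), (c), and Eqs. (5) and (18), the expected number of spoilers at level $j$ is at most
$$Cj\,\Pi_{j-1}\int_{a_j/k}^{a_{j-1}}\Big(w_{j-1}+\frac{3d_j}r\Big)^{\mu+1}dr\le Ck\Big[\Pi_{j-1}w_{j-1}^{\mu+1}+k^\mu\,\Pi_jw_j^{\mu+1}\Big]\le C.$$
Spoilers are defined through their marks and velocities, so their number is Poisson distributed. There are none with probability at least $e^{-Ck}$.

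The intensity of admissible cars $j$ is at least
$$C^{-1}\bar w_j^{\mu+1}(1-1/k)^{j-1}\,\Pi_{j-1}\,da_j\ge C^{-1}k^{-\mu-1}\,|db_j|.$$
By Eq. (17), $b_j$ ranges over an interval of length $3q^j$. A leader determines its ancestors, so different unspoiled chains end in different leaders. The Mecke formula, together with translation invariance on the line, gives
$$N(W)\ge e^{-Ck}\prod_{j=1}^k\frac{q^j}{k^{\mu+1}}\ge\exp\Big[\frac{k^2}2\ln q-Ck\ln k\Big],\tag{22}$$
provided that $2\bar w_k+1\le W/K$ for all ages allowed by Eq. (17).

Since $\sum_jb_j\le Ckq^k$, this condition permits $k=\ln\ln W/\ln q-O(\ln\ln\ln W)$. Equation (22) then matches the upper bound, and Eq. (8) is proved for $\mu>0$.

### C. The flux

The flux is the mean velocity of a car, which on the line we average over $[0,T]$. The geometry is still fixed, and $\mu>-1$ is arbitrary.

On the ring, a car needs a tick for each lap that it gains on the slowest car. Its mean velocity thus lies between $v_1$ and $v_1+L$.

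On the line, a car with $n$ ticks cannot pass the $(n+1)$th barrier ahead of it, so its mean displacement is at most $C$. Conversely, its final position is at least the smallest initial target at or ahead of it. A car faster than 1 therefore advances by at least 1 if no car slower than 1 starts within unit distance ahead. This has probability at least $1/C$.

Restoring the original units, we find in both geometries
$$J\asymp R^{-1/(\mu+2)},\tag{23}$$
in agreement with Ref. [3].

## IV. Examples

### A. Uniform intrinsic distribution

The uniform distribution belongs to the marginal case $\mu=0$, which we now complete. For fixed geometry, Eq. (16) becomes
$$M(W)\le C\ln\ln W\;M(C\ln^2W).$$
Start from the trivial bound $M(W)\le CW$. Three successive substitutions give $M(W)\le C\ln^3W$, then $M(W)\le C(\ln\ln W)^4$, and finally the upper bound in Eq. (8).

One generation suffices for the lower bound. Take the root of Sec. III B and a car with a mark as in (b). Let this car have one tick in the window, at an age $a\in[W^{-1/2},a_*]$, where $a_*$ is a small constant. Let its relative velocity $w$ be such that $d=wa$ lies between $1/\ln(1/a)$ and $2/\ln(1/a)$. In particular, $d<d_0$.

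The car stays free unless another car escapes from the root at an age $r\in(a,1/2)$ with relative velocity below $d/r$. The expected number of cars with such a tick and velocity that can reach the root is at most $Cd\ln(1/a)\le C$. Hence
$$N(W)\ge\frac1C\int_{W^{-1/2}}^{a_*}\frac{da}{a\ln(1/a)}\ge\frac{\ln\ln W}C.$$
This finishes the proof of Eq. (8). We conclude that
$$\langle m\rangle=\frac{R^{1/2}}{(\ln\ln R)^{1+o(1)}},\tag{24}$$
in place of the Boltzmann prediction $(R/\ln R)^{1/2}$.

### B. Linear intrinsic distribution

For $P_0(v)=2v$, Eq. (4) reads
$$\langle m\rangle=R^{2/3}\exp\Big[-(1+o(1))\frac{(\ln\ln R)^2}{2\ln2}\Big].\tag{25}$$

On the line, this conflicts with the time-dependent Boltzmann equation as well as with its stationary solution. In the original units, integrating Eq. (2) over $v$ and using $v-v'\le1$ gives $\dot c\ge R^{-1}(1-c)-c^2/2$. Since $c(0)=1$, Eq. (2) implies
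$$\langle m\rangle\le\tfrac12\big(1+\sqrt{1+2R}\big)\qquad\text{at all times}.$$
The true value (25) exceeds this bound by a factor $R^{1/6-o(1)}$.

More generally, let $\mu>0$ and $0<\delta<(\alpha-1/2)/(3\mu+4)$. By Eq. (7), the Boltzmann bound fails by a power of $R$ throughout $R\le t\le R^{1+\delta}$. The end of this range lies $R^\delta$ escape times after the start.

## V. Discussion

Escape was expected to destroy correlations, but it also creates them, because the cars released by one cluster obstruct one another. Only a logarithmic number of them remain free, and repetition of this mechanism over about $\ln\ln R/\ln q$ generations produces the correction in Eq. (4). The size exponent consequently has no transition at $\mu=0$. For all $\mu$ it equals the exponent of the process without passing, with $R$ in the role of time. This correspondence was noticed for $\mu<0$ in Ref. [3].

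The cluster velocity distribution changes as well. For $\mu>0$, Eq. (2) predicts that the density of clusters slower than $v$ grows as $(v/v^*)^{\mu/2}$ when $v\gg v^*$. By Eq. (8), it grows more slowly than any power of $v/v^*$.

The order of limits is the main restriction on these results. The leading behavior in Eq. (4) does not depend on $L$ or $T$, and Eq. (7) gives $\langle m\rangle=R^{\alpha+o(1)}$ whenever $T=R^{o(1)}$. On the line, this covers the times $R\le t\le R^{1+o(1)}$ in the original units. On a long ring, $v_2-v_1$ is of order $L^{-1/(\mu+1)}$ in probability, so $\tau$ is of order $L^{1/\alpha}$. The steady-state exponent therefore holds for $1\ll L\ll(\ln R)^\alpha$, with probability tending to one over $v_1$ and $v_2$.

We expect the same exponent when the length and the time are sent to infinity before $R$, but we have not proved this. Doing so along the present lines would require control, uniform in time, of the gaps between slow cars and of the accumulation of unsafe ticks in Eq. (13).
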